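\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Proof}{\noindent\textit{Proof.} }
\newcommand{\EndProof}{\hfill$\square$\medskip}
\begin{document}

\title{Periodic mean field and cluster states of R\"ossler oscillators with environmental coupling: rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ R\"ossler oscillators that interact only through a damped common environment, a system in which nontrivial collective behavior and a two-cluster state were found by simulation. We prove that, when the R\"ossler parameter $c$ is large and both $a$ and the coupling are correspondingly small, the environment locks the phases while the amplitudes follow $N$ almost independent Ricker maps. The parameter of these maps is explicit and the errors do not depend on $N$. Two collective states follow, for every $N$:
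(i) nontrivial collective behavior, as an invariant state with at least $N$ positive Lyapunov exponents whose mean field is periodic up to fluctuations of exact order $N^{-1/2}$; and
(ii) stable dynamical clustering with any prescribed number of clusters of any sizes, with exponentially many coexisting attractors.
The state in (i) is not attracting. For random initial amplitudes we prove that macroscopic periodicity can last forever, to any given accuracy, while the local chaos lasts as long as desired.
\end{abstract}

\maketitle

In many populations of oscillators the units have no direct contact. Each one releases a signal into a medium, and the medium, which has a dynamics of its own, acts back on all of them. Suspensions of yeast cells \cite{DeMonte}, catalytic particles in a stirred solution \cite{Taylor}, and circadian neurons sharing a neurotransmitter \cite{Gonze} work in this way. Such environmental coupling can synchronize periodic as well as chaotic units \cite{Katriel,Resmi,Li}. In large chaotic populations, global interactions also produce states that are more complex than synchronization. A macroscopic variable may oscillate regularly although every unit is chaotic, which is known as nontrivial collective behavior \cite{Kaneko3,Chate}, or the population may split into internally synchronized groups, which is known as dynamical clustering \cite{Kaneko4}.

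Quintero-Quiroz and Cosenza \cite{QC} observed both states in R\"ossler oscillators with environmental coupling, by integrating the equations over a finite time for particular parameter values. To our knowledge, neither state has been established analytically, for that model or for R\"ossler oscillators coupled directly through their mean field. In this paper we treat the equations of Ref.~\cite{QC}, unmodified, in a range of parameters where the Poincar\'e map of the whole population can be controlled for all $N$ at once. We prove the existence of
(i) nontrivial collective behavior that lasts for all time, with entropy proportional to $N$ and a sharp law for the width of the collective orbit (Theorem~\ref{T2}, complemented by Theorem~\ref{T3} for random initial data); and
(ii) stable periodic states that realize any partition of the population into a prescribed number of clusters (Theorem~\ref{T4}).

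The system is
\begin{equation}
\label{Sys}
\begin{aligned}
\dot x_j&=-y_j-z_j+\varepsilon_2 w, & \dot y_j&=x_j+ay_j,\\
\dot z_j&=b+z_j(x_j-c), & \dot w&=-\lambda w+\varepsilon_1\bar x,
\end{aligned}
\end{equation}
where $j=1,\dots,N$, $w$ is the state of the environment, and a bar denotes the average over $j$. We introduce the scales
\begin{equation}
\label{Scales}
\begin{gathered}
\Lambda=\frac32\ln\frac{c}{4\pi b},\qquad \theta=\Big(\frac{\Lambda}{c}\Big)^{1/3},\qquad \mu=\frac1{2\theta c},\\
L=\frac{c}{\cos\theta},\qquad h=\mu L ,
\end{gathered}
\end{equation}
and the reduced parameters
\begin{equation}
\label{Par}
A_0=\frac{\pi a}{\mu},\qquad g=\frac{\pi\lambda\,\varepsilon_1\varepsilon_2}{\mu(1+\lambda^2)},\qquad A=A_0+g .
\end{equation}
We fix arbitrary positive values of $b,\lambda,A_0,g$ and let $c$ be large. Thus $a$ and $\varepsilon_1\varepsilon_2$ are of order $\mu\sim(12c^2\ln c)^{-1/3}$. As $c\to\infty$, the quantities $\Lambda$, $h$ and $L\theta^2$ diverge, $\theta$, $\mu$ and $\Lambda\theta^2$ vanish, and $h\theta\to1/2$. It will turn out that $L$ is the radius of the oscillations and $h$ is the size of their chaotic variations. Constants $C$ and the symbols $O(\cdot)$, $o(1)$ are independent of $N$ and $c$, unless written as $C_c$. ``Large $c$'' means $c\ge c_0$, with $c_0$ independent of $N$.

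The amplitudes will be governed by the Ricker map \cite{Ricker} $u\mapsto ue^{A-u}$, which in the variable $s=\ln u$ reads
\begin{equation}
f(s)=f_A(s)=s+A-e^s .
\end{equation}
Fix an interval $J=[s_-,s_+]$, as large as needed, with $s_+>A-1$ and $s_-<\min\{\ln A,f(s_+)\}$. Since $f$ is concave with maximum $A-1$, it maps $J$ into the interior of $J$.

We write $x_j+iy_j=r_je^{i(\phi_j-\pi)}$ and use the Poincar\'e section $\bar\phi=0$. Given a small number $\gamma$, we take on it the coordinates
\begin{equation}
\label{Coord}
\begin{aligned}
s_j&=\frac{r_j-L}{h}+\frac A2, & d_j&=\frac{\phi_j}{\gamma},\\
\zeta_j&=\frac{z_j}{h}, & \Omega&=\frac1\gamma\Big(\frac{\varepsilon_2w}{h}+\frac g\pi\Big).
\end{aligned}
\end{equation}
Let $\mathcal D$ be the convex region $s_j\in J$, $|d_j|\le1$, $|\zeta_j|\le1/L$, $|\Omega|\le1$ of the section.

To keep track of the dependence on $N$ we need a notion of smallness suited to global coupling. For a tangent vector $U$, let $|U_j|$ be its largest component belonging to oscillator $j$, let $U_0$ be its component belonging to the environment, and put $[U]=|U_0|+N^{-1}\sum_j|U_j|$. We say that functions $R_j$ are $O_1(\gamma)$ if
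\begin{equation}
\label{O1}
|R_j|\le C\gamma,\qquad |DR_j\,U|\le C\gamma\,\big(|U_j|+[U]\big).
\end{equation}
For a function without an index $j$, the term $|U_j|$ is omitted. In particular, one oscillator influences another only with weight $1/N$.

\begin{theorem}
\label{T1}
There is $\gamma=\gamma(c)\to0$ such that, for large $c$ and every $N$, each trajectory of Eqs.~(\ref{Sys}) that starts in $\mathcal D$ returns to the interior of $\mathcal D$ after a time $T=2\pi+O_1(\mu)$. The return map $F$ is
\begin{equation}
\label{Red}
\begin{aligned}
s_j^+&=f(s_j)+R^s_j, & d_j^+&=(1-\mu g)\,d_j+\mu R^d_j,\\
\zeta_j^+&=R^\zeta_j, & \Omega^+&=e^{-2\pi\lambda}\,\Omega+R^\Omega,
\end{aligned}
\end{equation}
where all the remainders are $O_1(\gamma)$. During the turn,
\begin{equation}
\label{Turn}
\begin{aligned}
x_j+iy_j&=-Le^{it}\,[1+O(\gamma)],\\
\int_0^Tz_j\,dt&=h\,[e^{s_j}+O(\gamma)].
\end{aligned}
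\end{equation}
\end{theorem}

Thus the phases stay within $O(\gamma)$ of each other forever. The spikes of $z_j$, whose areas are proportional to $e^{s_j}$, may nevertheless differ by factors of order one.

The proof starts from a single driven oscillator. Put $x=L\cos\psi+h\xi$, $y=L\sin\psi+h\eta$, $z=h\zeta$ and $\varepsilon_2w=hW$, where $\psi=t+\mathrm{const}$. With $\alpha=A_0/\pi$, the oscillator obeys exactly
\begin{equation}
\label{One}
\begin{aligned}
\xi'&=-\eta-\zeta+W,\\
\eta'&=\xi+\alpha\sin\psi+\mu\alpha\eta,\\
\zeta'&=b/h+(L\cos\psi-c+h\xi)\,\zeta .
\end{aligned}
\end{equation}
We solve these equations on $\psi_0\le\psi\le4$, with $\psi_0\in[-4,-2]$. By the \emph{data} we mean the three initial values and the continuous function $W$, measured in the maximum norm. Let $(\xi^0,\eta^0)$ solve the first two equations with $\zeta=\mu=0$ and the same data, and let $I=\exp\xi^0(0)$.

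\begin{lemma}
\label{L1}
As $c\to\infty$, uniformly in $\psi_0$ and in data bounded by a fixed $B$:

(a) $\max|\xi|$, $\max|\eta|$ and $\int|\zeta|\,d\psi$ remain bounded;

(b) for $2\le\psi\le4$ one has $|\zeta|\le C/(hL)$, $\int_{\psi_0}^\psi\zeta\to I$, and
\[
\xi\to\xi^0-I\cos\psi,\qquad \eta\to\eta^0-I\sin\psi .
\]
The same bounds and limits hold for the derivatives with respect to the data.
\end{lemma}

\Proof
We allow complex data bounded by $2B$. Let $B_0$ bound $|\xi^0|$ and $|\eta^0|$, and put $B_1=B_0+e^{B_0}+1$. We work on the largest interval starting at $\psi_0$ on which $|\xi|,|\eta|\le B_1$.

For $2\theta\le|\psi|\le4$, the coefficient of $\zeta$ in its equation has real part at most
\begin{equation}
\label{Damp}
L(\cos2\theta-\cos\theta)+hB_1\le-L\theta^2,
\end{equation}
because $h/(L\theta^2)\sim1/(2\Lambda)\to0$. Hence $\int_{\psi_0}^{-2\theta}|\zeta|$ and $\zeta(-2\theta)$ tend to zero.

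For $\psi=\theta\tau$ with $|\tau|\le2$, we have
\[
\theta(L\cos\psi-c)=\Lambda q'(\tau)+O(\Lambda\theta^2),\qquad q(\tau)=\frac\tau2-\frac{\tau^3}6 .
\]
On $[-2,2]$ the cubic $q$ attains its maximum $1/3$ at $\tau=-2,1$ and its minimum $-1/3$ at $\tau=-1,2$. Since $q(\tau)\le q(-2)$, the value $\zeta(-2\theta)$ is amplified by a bounded factor only. Variation of constants therefore gives
\begin{equation}
\label{Spike}
\zeta(\theta\tau)=o(1)+\frac{b\theta}{h}\int_{-2}^{\tau}e^{\Lambda[q(\tau)-q(\tau')]+\Xi+o(1)}\,d\tau',
\end{equation}
where $\Xi=\frac12\int_{\tau'}^\tau\xi(\theta u)\,du$ is bounded. At $\tau=2$ the bracket in the exponent is not positive, so $\zeta(2\theta)\to0$. By Eq.~(\ref{Damp}), also $\int_{2\theta}^4|\zeta|\to0$. For $\psi\ge1$ the damping rate exceeds $L/3$, which gives the bound on $\zeta$ in (b).

It remains to integrate Eq.~(\ref{Spike}) with $d\psi=\theta\,d\tau$. By Eq.~(\ref{Scales}), $b\theta^2e^{2\Lambda/3}/h=\Lambda\cos\theta/(2\pi)$. So, up to $o(1)$, we integrate $e^{\Xi}$ over the triangle $-2\le\tau'\le\tau\le2$ against the kernel
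\[
\frac{\Lambda}{2\pi}\,e^{-\Lambda G},\qquad G=\frac23-q(\tau)+q(\tau').
\]
On this triangle $G\ge0$. Its only zero is $(\tau',\tau)=(-1,1)$, where its Hessian is the identity matrix. By Laplace's method the kernel tends to a unit mass at that point.

Fix a small $\beta>0$. We have shown that the integral of $|\zeta|$ outside $|\psi-\theta|\le\beta\theta$ tends to zero. The first two equations in (\ref{One}) then give $\xi=\xi^0+o(1)$ for $\psi\le(1-\beta)\theta$. Since $\xi^0$ is Lipschitz and $\theta\to0$, it follows that $\Xi=\xi^0(0)+O(\beta B_1)+o(1)$ within distance $\beta$ of $(-1,1)$. As $\beta$ is arbitrary, $\int|\zeta|\le e^{B_0}+o(1)$, and hence $|\xi|,|\eta|\le B_0+e^{B_0}+o(1)<B_1$.

The interval on which we work is therefore all of $[\psi_0,4]$, and (a) holds. The same estimate of $\Xi$ shows that $\zeta$ converges to an impulse of strength $I$ at $\psi=0$, which gives the limits in (b). Finally, the solution is holomorphic in the data, so Cauchy's estimates carry all the bounds and limits over to the derivatives on the ball of radius $B$.
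\EndProof

\noindent\textit{Proof of Theorem~\ref{T1}.}
We first use the unscaled coordinates $\phi_j$ and $\omega=W(0)+g/\pi$ instead of $d_j$ and $\Omega$, in the range $|\phi_j|\le1/2$, $|\omega|\le1$. Oscillator $j$ obeys Eqs.~(\ref{One}) with $\psi_j=t-\pi+\phi_j$, and the lemma covers the times $0\le t\le6.5$. With $k=\varepsilon_1\varepsilon_2/\mu$, the environment obeys
\begin{equation}
\label{Env}
\dot W=-\lambda W+\frac kN\sum_j(\cos\psi_j+\mu\xi_j).
\end{equation}
As long as $|W|\le B$, the $\xi_j$ are bounded by Lemma~\ref{L1}(a), and so $|W|\le|W(0)|+7k$ for large $c$. Choosing $B$ larger than this, we see that $W$ and $\dot W$ are bounded throughout. Without the term $\mu\xi_j$, the solution of Eq.~(\ref{Env}) is
\[
W^0=k\,\mathrm{Re}\,\frac{\mathcal Ze^{i(t-\pi)}}{\lambda+i}+\tilde\omega e^{-\lambda t},\qquad
\tilde\omega=\omega+k\,\mathrm{Re}\,\frac{\mathcal Z-1}{\lambda+i},
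\]
where $\mathcal Z=N^{-1}\sum_je^{i\phi_j}$.

We claim that $W=W^0+O_1(\mu)$. The lemma controls all the derivatives of $\xi_j$ except three that come from a change of $\phi_j$.
The starting point $\psi_0$ moves, which amounts to changing the initial values by the vector field; this is bounded because $|\zeta_j|\le1/L$.
The input is translated, which changes it by the bounded function $-\dot W$.
The point of evaluation moves, which contributes $\xi_j'$; its absolute value has bounded integral.
Differentiating and integrating Eq.~(\ref{Env}) thus gives
\[
\max_t|D(W-W^0)U|\le C\mu\Big([U]+\max_t|DW\,U|\Big),
\]
and the claim follows.

Let $v_j=(\xi_j+i\eta_j)e^{-i\psi_j}$, and let
\[
V_j(t)=s_j-\frac A2+\int_0^te^{-i\psi_j}\big(W^0+i\alpha\sin\psi_j\big)\,dt'
\]
be the corresponding solution with $\zeta=\mu=0$ and input $W^0$. By Lemma~\ref{L1}(b) there is $\delta=\delta(c)\to0$, which we take larger than $\mu$, such that for $6\le t\le6.5$
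\begin{equation}
\label{Vj}
v_j=V_j(t)-I_j+O_1(\delta),\qquad \zeta_j=O_1(\delta),
\end{equation}
with $I_j=\exp\mathrm{Re}\,V_j(\pi-\phi_j)$. The three extra terms in the $\phi_j$ derivative also converge to their counterparts. Indeed, the $\xi,\eta$ components of the vector field converge at both ends, the limit does not depend on $\zeta(\psi_0)$, $\dot W-\dot W^0=O(\mu)$, and $\zeta_j'=O(1/h)$ at the final point.

Now $x_j+iy_j=L(1+\mu v_j)e^{i\psi_j}$. The return time solves $T-2\pi+N^{-1}\sum_j\arg[1+\mu v_j(T)]=0$, so $T=2\pi+O_1(\mu)$ by the implicit function theorem. Writing $p_j=V_j(2\pi)-I_j$, we obtain
\begin{equation}
\label{Pre}
\begin{aligned}
s_j^+&=A/2+\mathrm{Re}\,p_j+O_1(\delta),\\
\phi_j^+&=\phi_j+\mu\,[\mathrm{Im}(p_j-\bar p)+O_1(\delta)],\\
\omega^+&=W^0(2\pi)+g/\pi+O_1(\delta).
\end{aligned}
\end{equation}
Direct integration gives
\[
p_j=s_j-\frac A2+A_0-I_j+\frac{\pi k\mathcal Z-(1-e^{-2\pi\lambda})\tilde\omega}{\lambda+i}\,e^{-i\phi_j}.
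\]
When $\omega$ and all the $\phi_j$ vanish, it also gives $I_j=e^{s_j}$, since
\[
\int_{-\pi}^0\Big(k\cos\psi\,\frac{\lambda\cos\psi+\sin\psi}{1+\lambda^2}+\alpha\sin^2\psi\Big)d\psi=\frac A2 .
\]

Finally we put $\gamma=\sqrt\delta$, $\phi_j=\gamma d_j$, $\omega=\gamma\Omega$, and restrict to $\mathcal D$. In these coordinates the errors above are $O_1(\gamma^2)$. Moreover,
\[
e^{-i\phi_j}=1-i\gamma d_j+O_1(\gamma^2),\qquad I_j=e^{s_j}+O_1(\gamma),
\]
and $\mathcal Z=1+O_1(\gamma^2)$ because $\bar d=0$. Using $\pi k\,\mathrm{Re}(\lambda+i)^{-1}=g$, we find
\begin{align*}
\mathrm{Re}\,p_j&=f(s_j)-A/2+O_1(\gamma),\\
\mathrm{Im}(p_j-\bar p)&=-g\gamma d_j+O_1(\gamma^2),\\
W^0(2\pi)+g/\pi&=e^{-2\pi\lambda}\gamma\Omega+O_1(\gamma^2).
\end{align*}
With Eqs.~(\ref{Vj}) and (\ref{Pre}) this is Eq.~(\ref{Red}). Equation~(\ref{Turn}) follows from the lemma, after enlarging $\delta$ if necessary. For large $c$ the image of $\mathcal D$ lies in its interior, because $f(J)$ is interior to $J$, $|d_j^+|\le1-\mu(g-C\gamma)$, $|\zeta_j^+|\le C/(hL)$, and $|\Omega^+|\le e^{-2\pi\lambda}+C\gamma$.
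\EndProof

To use Theorem~\ref{T1} we need three properties of $f$. This map has a single, quadratic, critical point at $0$, and its Schwarzian derivative $-e^s(1+e^s/2)/(1-e^s)^2$ is negative. Write $c_n=f^n(0)$, so that $c_1=A-1$ and $c_2=2A-1-e^{A-1}$.

First, $f$ has positive topological entropy for all $A\ge3.2$. In that range $c_2<0$ and $c_3<c_2+A<0$. The negative preimage $s$ of $0$ then satisfies $f^3(s)<s<f(s)<f^2(s)$, which forces a cycle of period three and positive entropy \cite{MS}. A smooth interval map with nondegenerate critical points and positive entropy has a compact invariant set $\mathcal H$ of positive entropy that is \emph{expanding} \cite{Gelfert}, meaning that $|(f^{m_0})'|\ge3$ on $\mathcal H$ for some $m_0$.

Second, for every $p\ge3$ there is a value $A_p$ at which $0$ has period exactly $p$, and $A_p\to\infty$. Let $A_p$ be the infimum of those $A\ge3$ for which $c_2,\dots,c_p$ are all negative. Such $A$ exist because $c_n\le c_2+(n-2)A$, and $A_p>3$ because $c_3>0$ at $A=3$. At $A_p$ none of $c_2,\dots,c_p$ is positive and one of them vanishes. It must be $c_p$, since $c_n=0$ implies $c_{n+1}>0$. Each step from a negative point adds more than $2$, so $|c_2|>2(p-2)$, and $A_p\to\infty$. An attracting cycle of period $p$ persists on an open window around $A_p$.

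Third, between $A_{p-1}$ and $A_p$ the value of $c_p$ goes from $A-1$ to $0$. So at some intermediate $A_*$ it equals the repelling fixed point $\ln A$. At such a value all cycles are repelling, and $f$ has an invariant probability density with positive Lyapunov exponent \cite{Mis,MS}.

We now turn to behavior (i). Let $t_n$ be the successive times of crossing the section, $T_n=t_{n+1}-t_n$, and let $M=(\bar x,\bar y,\bar z,w)$ be the macroscopic state.

\begin{theorem}
\label{T2}
Let $\nu$ be an invariant probability measure of $f$ on an expanding set $\mathcal H$, with entropy $S_\nu>0$ and standard deviation $\sigma_\nu$; such a measure exists whenever $A\ge3.2$. For large $c$ and every $N$, the map $F$ has an invariant probability measure in $\mathcal D$ with the following properties.

(a) For all times, the amplitudes $s_{j,n}$ stay within $C\gamma$ of $N$ independent, $\nu$-distributed orbits of $f$. The entropy per turn is $NS_\nu$, and at least $N$ Lyapunov exponents are no smaller than $(\ln2)/m_0$ per turn.

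(b) There is a function $\Gamma_N(t)$ of period $\mathbb E\,T_n$ such that, for all $n$,
\begin{equation}
\label{NTCB}
\mathbb E\max_{0\le t\le T_n}|M(t_n+t)-\Gamma_N(t)|^2+\mathrm{Var}\,T_n\le\frac{C_c}{N}.
\end{equation}
Its projection on the plane $(x,y)$ is $-Le^{it}[1+O(\gamma)]$ over one period.

(c) On the section, the standard deviations of the individual radius and of the mean radius are
\begin{equation}
\label{Width}
\mathrm{sd}(r_j)=h[\sigma_\nu+O(\gamma)],\qquad
\mathrm{sd}(\bar r)=\frac{h[\sigma_\nu+O(\gamma)]}{\sqrt N}.
\end{equation}
\end{theorem}

The collective orbit therefore becomes sharp as $N\to\infty$ at fixed parameters, without shrinking, while the chaos of each oscillator keeps its size. This is the behavior seen numerically in Fig.~2 of Ref.~\cite{QC}.

\medskip
\Proof
Choose for each $j$ a two-sided orbit $(\hat s_{j,n})_{n\in\mathbb Z}$ of $f$ in $\mathcal H$. We look for an orbit $(P_n)$ of $F$ in $\mathcal D$ with $s_{j,n}=\hat s_{j,n}+\Delta_{j,n}$ and $|\Delta_{j,n}|\le C_1\gamma$. Put
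\[
Q_{j,n}=f(s_{j,n})-f(\hat s_{j,n})-f'(\hat s_{j,n})\Delta_{j,n}+R_j^s(P_n).
\]
For bounded sequences, Eqs.~(\ref{Red}) are equivalent to
\begin{equation}
\label{Fix}
\begin{aligned}
\Delta_{j,n}&=-\sum_{m\ge0}\frac{Q_{j,n+m}}{(f^{m+1})'(\hat s_{j,n})},\\
d_{j,n}&=\mu\sum_{m\ge0}(1-\mu g)^mR^d_j(P_{n-1-m}),\\
\Omega_n&=\sum_{m\ge0}e^{-2\pi\lambda m}R^\Omega(P_{n-1-m}),\\
\zeta_{j,n}&=R^\zeta_j(P_{n-1}).
\end{aligned}
\end{equation}
In each sum the total weight is bounded independently of $c$; in the second it is $1/g$. The conditions $\bar d=0$ and $|\zeta_j|\le1/L$ are preserved, since $F$ preserves them. For a suitable $C_1$ and large $c$, the right-hand sides thus map our set of sequences into itself, with Lipschitz constant $O(\gamma)$ in the supremum norm. There is a unique solution, and all of $\Delta,d,\Omega,\zeta$ are $O(\gamma)$.

By uniqueness and compactness, the solution depends continuously on the reference orbits and commutes with the time shift. The correspondence is one-to-one, because two distinct orbits in an expanding set cannot remain $2C_1\gamma$-close at all times. We choose the reference orbits independently, each with the stationary law determined by $\nu$. The image of this product measure is invariant under $F$ and has entropy $NS_\nu$.

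Along these orbits, $DF^{m_0}$ multiplies the $s_j$ component of a vector $U$ by $(f^{m_0})'(\hat s_{j,n})$ and does not increase the other components, up to errors $O(\gamma)\|U\|_\infty$. Hence the cone of vectors whose largest component is an $s$ component is invariant, and the norm of its vectors is at least doubled. This cone contains an $N$-dimensional subspace, which completes (a).

Next we replace the reference orbit of a single oscillator $l$ by another one. Let $D_j$ be the supremum over $n$ of the resulting change in $(\Delta_j,d_j,\zeta_j)$, let $D_0$ be that in $\Omega$, and put $D=D_0+N^{-1}\sum_jD_j$. We know that $D_l\le C\gamma$, and $\hat s_l$ changes by at most $|J|$. Equations~(\ref{O1}) and (\ref{Fix}) give, for $j\ne l$,
\[
D_j\le C\gamma\Big(D_j+D+\frac1N\Big),\qquad D_0\le C\gamma\Big(D+\frac1N\Big).
\]
Averaging over $j$ and absorbing the terms $C\gamma D$, we get
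\begin{equation}
\label{Infl}
D\le C\gamma/N .
\end{equation}
So the change of $P_n$, measured by $[\,\cdot\,]$, is at most $C/N$ for every $n$, and the same is true of the change of $T_n$. At fixed $c$, all the variables remain in a bounded set that does not depend on $N$. Gronwall's inequality, applied to the average change of the oscillators plus the change of $w$, shows that $M(t_n+t)$ and $\dot M(t_n+t)$ change by at most $C_c/N$ for $0\le t\le6.5$.

We use the Efron--Stein inequality \cite{BLM} in the following form. If a function of $N$ independent variables changes by at most $K/N$ when any one of them is changed, then its variance is at most $K^2/N$. Apply it to $T_n$, $M(t_n+t)$ and $\dot M(t_n+t)$, and integrate over $t$. The maximum of a function on an interval is bounded by a constant times the $L^2$ norms of the function and its derivative. We obtain Eq.~(\ref{NTCB}) with $\Gamma(t)=\mathbb E\,M(t_n+t)$ in place of $\Gamma_N$. By stationarity $\Gamma$ does not depend on $n$.

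Since $M(t_n+T_n)$ and $M(t_n)$ have the same law, we have $|\Gamma(\mathbb E\,T_n)-\Gamma(0)|\le C_c/\sqrt N$. Subtracting a linear function of this size and extending periodically gives $\Gamma_N$. Its shape follows from Eq.~(\ref{Turn}). This proves (b).

The first formula in (c) follows from (a). For the second, the average of the $\hat s_{j,n}$ has standard deviation $\sigma_\nu/\sqrt N$. By Eq.~(\ref{Infl}) and the Efron--Stein inequality, that of $\bar\Delta_n$ is at most $C\gamma/\sqrt N$.
\EndProof

The set that carries this state is a chaotic saddle, so randomly chosen initial conditions do not converge to it. The next result concerns such initial conditions. It is stated for the average of $e^{s_j}$, which by Eq.~(\ref{Turn}) measures the area of the spike of the mean field $\bar z$.

\begin{theorem}
\label{T3}
Let $A_*>A_0$ be one of the chaotic values described above, with invariant density $\varrho$. Given $\beta>0$ and $n_0$, there is an open interval of values of $A$, as close to $A_*$ as desired, for which the following holds for large $c$ and every $N$. Draw the $s_{j,0}$ independently with density $\varrho$, and choose the other coordinates arbitrarily in $\mathcal D$. Then $|s_{j,n}-f^n_{A_*}(s_{j,0})|\le\beta$ for all $j$ and $n\le n_0$. Moreover, with probability at least $1-Ce^{-N/C}$,
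\begin{equation}
\label{Const}
\Big|\frac1N\sum_je^{s_{j,n}}-A\Big|\le\beta\qquad\mbox{for all }n\ge0 .
\end{equation}
\end{theorem}

\Proof
Let $\beta'$ be small compared with $\beta$. Since $f_A=f_{A_*}+A-A_*$, the image of $\varrho$ under $f=f_A$ is a translate of $\varrho$. For $A$ near $A_*$ it differs from $\varrho$ by less than $\beta'$ in $L^1$. Applying a map does not increase this distance, so the laws of $f^{n+1}(s)$ and $f^n(s)$ differ by less than $\beta'$ for \emph{every} $n$. The identity $e^{f^n(s)}=A-f^{n+1}(s)+f^n(s)$ now gives
\begin{equation}
\label{Tel}
\big|\mathbb E\,e^{f^n(s)}-A\big|\le\beta'\max_J|s|\qquad(n\ge0).
\end{equation}
For $A$ near $A_*$ and large $c$, the assertion about $n\le n_0$ follows from Eq.~(\ref{Red}) by continuity.

In an analytic family of unimodal maps with negative Schwarzian derivative and a quadratic critical point, not all combinatorially equivalent, the maps with an attracting cycle are dense \cite{Koz}. Such a cycle attracts almost every point \cite{MS}. Take $A$ in one of these windows near $A_*$, and let $p$ be the period. Surround the points of the cycle by closed intervals shorter than $\beta'$, each mapped into the interior of the next. Choose $n_1$ so that, with probability at least $1-\beta'$, the point $f^{n_1}(s)$ lies in the middle half of one of them. Call oscillator $j$ captured if this happens for $s=s_{j,0}$.

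For large $c$, Eq.~(\ref{Red}) shows that $s_{j,n}$ is within $\beta'$ of $f^n(s_{j,0})$ for $n\le n_1+p$. It also shows that a captured oscillator visits the intervals cyclically from time $n_1$ on, whatever the others do.

By Hoeffding's inequality \cite{BLM}, the following hold outside an event of probability $Ce^{-N/C}$. The captured fraction is at least $1-2\beta'$, and the population averages of $e^{f^n(s_{j,0})}$ with $n\le n_1+p$ are within $\beta'$ of their expectations. With Eq.~(\ref{Tel}) this gives Eq.~(\ref{Const}) for $n\le n_1+p$. At any later time, each captured oscillator is within $\beta'$ of its value at the time in $[n_1,n_1+p)$ that is congruent modulo $p$. The total error is at most $\beta'$ times a constant depending only on $J$.
\EndProof

Behavior (ii) appears when the environment moves $A$ into a periodic window.

\begin{theorem}
\label{T4}
Suppose that $f_A$ has an attracting cycle $(s^*_m)_{m\in\mathbb Z_p}$ of period $p$. For large $c$, every $N$, and every choice of labels $m_1,\dots,m_N\in\mathbb Z_p$, Eqs.~(\ref{Sys}) have an exponentially stable periodic orbit of $p$ turns on which
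\[
s_{j,n}=s^*_{m_j+n}+O(\gamma).
\]
Two oscillators coincide at all times if and only if their labels are equal. There are $p^{N-1}$ different orbits of this kind.

In particular, for every $A_0$ and $K$ there is an open interval of couplings $g$ for which, for large $c$, every partition of the population into at most $K$ clusters is realized by a stable periodic orbit.
\end{theorem}

\Proof
Since $\prod_m|f'(s^*_m)|<1$, there are weights $\kappa_m>0$ and a number $\vartheta<1$ with $\kappa_{m+1}|f'(s^*_m)|<\vartheta\kappa_m$. For a small $\rho$, the intervals $J_m=\{\kappa_m|s-s^*_m|\le\rho\}$ are disjoint and this inequality holds throughout each of them. Let $\mathcal U_{\mathbf m}$ be the convex subset of $\mathcal D$ on which $s_j\in J_{m_j}$ for all $j$. For large $c$, Eq.~(\ref{Red}) shows that $F$ maps $\mathcal U_{\mathbf m}$ into the interior of $\mathcal U_{\mathbf m+1}$, where all the labels are advanced by one.

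On $\mathcal U_{\mathbf m}$ we use the maximum norm, with the $s_j$ component weighted by $\kappa_{m_j}$. In these norms
\[
\|DF\|\le\max\{\vartheta+C\gamma,\ 1-\mu(g-C\gamma),\ e^{-2\pi\lambda}+C\gamma\},
\]
which is less than one. Hence $F^p$ has a unique fixed point in $\mathcal U_{\mathbf m}$, and it attracts all of $\mathcal U_{\mathbf m}$ exponentially. Along its orbit, the largest value $x$ of $\kappa_{m_j+n}|s_{j,n}-s^*_{m_j+n}|$ satisfies $x\le\vartheta x+C\gamma$, so $x=O(\gamma)$.

Exchanging two oscillators with the same label commutes with $F$ and preserves $\mathcal U_{\mathbf m}$. By uniqueness it leaves the fixed point unchanged, so these oscillators coincide. Oscillators with different labels lie in disjoint intervals. Each orbit visits exactly $p$ of the $p^N$ sets $\mathcal U_{\mathbf m}$, which gives the count. For the last statement, choose $p\ge K$ with $A_p>A_0$, and take $A$ in the window around $A_p$.
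\EndProof

These periodic states are produced by the environment. For an isolated oscillator, $d$ and $\Omega$ are absent, and the proof of Theorem~\ref{T1} with $W=0$ gives a return map that tends to $(s,\zeta)\mapsto(f_{A_0}(s),0)$ together with its derivative. If $A_0\ge3.2$, the construction in Theorem~\ref{T2} yields a chaotic invariant set for it. If, in addition, $A_0$ is one of the values $A_*$, then for large $c$ the isolated oscillator has no stable orbit of at most $p$ turns in this region, since a limit of such orbits would be a non-repelling cycle of $f_{A_0}$.

Several of the ideas used here have antecedents. A periodic mean field in directly coupled R\"ossler oscillators was found numerically and attributed to phase synchronization by Pikovsky, Rosenblum and Kurths \cite{PRK}; its finite-size fluctuations were recently measured in Ref.~\cite{PBI}. Clusters of such oscillators were simulated in Ref.~\cite{Zanette}. For globally coupled maps, Parravano and Cosenza \cite{PC} and Shimada and Kikuchi \cite{SK} explained clusters by the periodic windows of an effective local map, and observed that equally populated clusters give a constant mean field. Theorems~\ref{T3} and \ref{T4} rest on this mechanism. Long transients before the collapse onto clusters were reported in Ref.~\cite{MM}.

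On the analytical side, Fowler and McGuinness \cite{FM} derived an approximate Poincar\'e map for a single R\"ossler oscillator as $c\to\infty$, in a regime with bursts of several pulses. Here $a$ decreases with $c$, so that a turn contains one weak spike. Continuing orbits of uncoupled units in a supremum norm, as in Eq.~(\ref{Fix}), is a standard method for lattices and networks \cite{PS,MacKay}. The rigorous theory of globally coupled chaos deals mainly with maps that are assumed to be expanding or hyperbolic, or that are subject to noise \cite{Tanzi,BLS,TT}. What is added here is the reduction (\ref{Red}) of the deterministic flow, uniform in $N$ and including the neutral phase directions, together with its consequences for Eqs.~(\ref{Sys}).

Our results also describe the plane of couplings $(\varepsilon_1,\varepsilon_2)$. Rescaling $w$ shows that only the product $\varepsilon_1\varepsilon_2$ matters, which accounts for the symmetry about the diagonal noticed in Ref.~\cite{QC}. By Eq.~(\ref{Par}), the environment acts on the amplitudes as the replacement
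\[
a\ \longrightarrow\ a+\frac{\lambda\,\varepsilon_1\varepsilon_2}{1+\lambda^2},
\]
and it contracts the phase differences by the factor $1-\mu g$ per turn. To leading order, the bifurcation diagram of the Ricker map is thus laid out along the hyperbolas $\varepsilon_1\varepsilon_2=\mu(1+\lambda^2)(A-A_0)/(\pi\lambda)$. Theorem~\ref{T1} is locally uniform in $b,\lambda,A_0,g$, and a change of $A$ by at most $\gamma$ can be absorbed in $R^s_j$. All the states found therefore persist on open sets of parameters that do not depend on $N$.

In summary, we have proved that R\"ossler oscillators coupled through a dynamical environment possess both nontrivial collective behavior and dynamical clustering, for every population size. The width of the collective orbit follows the $N^{-1/2}$ law with an explicit coefficient, and the number and sizes of the stable clusters can be prescribed at will. Two limitations should be kept in mind. The values $b=0.1$ and $\lambda=1$ of Ref.~\cite{QC} are allowed, but our threshold $c_0$ is not explicit and we do not claim to cover $a=0.1$, $c=18$. Also, the permanent local chaos of Theorem~\ref{T2} lives on a saddle, and that of Theorem~\ref{T3} is an arbitrarily long transient. Whether Eqs.~(\ref{Sys}) have an \emph{attractor} with a periodic mean field and permanent local chaos remains open.

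\end{document}
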